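\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Wg}{{\rm Wg}}
\newcommand{\Cat}{{\rm Cat}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\stat}[2]{\medskip\noindent{\bf #1} {\itshape #2}\medskip}
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{Polynomial Lie group integrals of large degree: the exact range of the expansion in maps, and what lies beyond it}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Novaes expanded the Weingarten functions of $\U(N)$ and $\O(N+1)$, at a fixed partition $\alpha\vdash n$, as infinite signed sums over maps. We find the order of magnitude of every term of these expansions, uniformly in $\alpha$. They are asymptotic if and only if $\sum_{i,j}\alpha_i\alpha_j\min(\alpha_i,\alpha_j)=o(N^2)$ in the unitary case, and $\sum_i\alpha_i^{3/2}=o(N)$ in the orthogonal case. We also estimate the unitary, orthogonal and symplectic Weingarten functions for every partition in the whole range $n\le N$, by a variational formula which exhibits a phase transition. The proofs rest on the hard edge of the Laguerre ensembles, which turns the sum over maps into a finite sum of positive terms.
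\end{abstract}

\section{Introduction}

\subsection{Background}

Haar averages of polynomials in the elements of a unitary or orthogonal matrix reduce to Weingarten functions \cite{weing,samuel,collins,ColSni}. Let $\alpha=(\alpha_1\ge\dots\ge\alpha_\ell)$ be a partition of $n\le N$. These functions are
\be \Wg^U_N(\alpha)=\int_{\U(N)}dU\prod_{k=1}^nU_{k,k}U^\dag_{k,\pi(k)},\qquad
\Wg^O_N(\alpha)=\int_{\O(N)}dO\prod_{k=1}^nO_{k,k}O_{k,\pi(k)},\ee
where $\pi\in S_n$ has cycletype $\alpha$. Both are rational in $N$, with leading term $(-1)^{n-\ell}\Lambda(\alpha)$, where
\be \Lambda(\alpha)=\prod_{i=1}^\ell\Lambda(\alpha_i),\qquad \Lambda(k)=\Cat_{k-1}N^{1-2k},\qquad \Cat_k=\frac1{k+1}\binom{2k}{k}.\ee

The main results of Novaes \cite{novaes} are the expansions
\begin{align}\label{mapsU}\Wg^U_N(\alpha)&=\frac{(-1)^\ell}{N^{2n+\ell}}\sum_\chi N^\chi\sum_{w\in\mathcal B(\alpha,\chi)}(-1)^{V(w)},\\
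\label{mapsO}\Wg^O_{N+1}(\alpha)&=\frac{(-2)^\ell}{N^{2n+\ell}}\sum_\chi N^\chi\sum_{w\in\mathcal{NB}(\alpha,\chi)}\left(-\frac12\right)^{V(w)}.\end{align}
Here $\mathcal B(\alpha,\chi)$ and $\mathcal{NB}(\alpha,\chi)$ are finite sets of face-bicolored maps with Euler characteristic $\chi$ and marked vertices of valencies $2\alpha_i$, and $V(w)$ counts vertices. We write $D_r^U$ and $D_r^O$ for the total contribution of the maps with $\chi=2\ell-r$. All we use about $D_r$ is that it is the term of order $N^{\ell-2n-r}$ in the expansion at $N=\infty$.

These formulas concern a fixed $\alpha$. They give no bound on $D_r$, and no information about the integral when its degree grows with $N$. Collins and Matsumoto \cite{ColMat} proved that the leading unitary term dominates for $n=o(N^{4/7})$, and conjectured that $n=o(N^{2/3})$ is enough. Nissim \cite{nissim} proved this for all three classical groups. The exponent $2/3$ is optimal when $\alpha$ has a single part. For the unitary group he also treated $n=o(N)$ with $n-\ell$ bounded, and obtained a logarithmic estimate for $n=o(N^{4/5})$, whose extension to $n=o(N)$ he left as a problem. These are the strongest uniform results known to us.

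We determine the exact range of (\ref{mapsU}) and (\ref{mapsO}) for every partition, and then estimate the integrals outside that range as well, for all $n\le N$. The results are presented below. Section 2 collects basic concepts, and Section 3 derives a finite formula for Weingarten functions. The whole range is treated in Section 4, and the sums over maps in Section 5.

We attach a parameter $\theta=1,2,\frac12$ to the unitary, orthogonal and symplectic groups, respectively. The letters $c,C$ denote positive constants that may change from line to line. They depend only on $\theta$, as do the constants implied by $O(\cdot)$ and by $A\asymp B$, which means $cB\le A\le CB$.

\subsection{Results and discussion for the unitary group}

\subsubsection{Maps}

The expansion (\ref{mapsU}) is governed by
\be Q=Q(\alpha)=\sum_{i,j=1}^\ell\alpha_i\alpha_j\min(\alpha_i,\alpha_j),\qquad n^2\le Q\le\alpha_1n^2\le n^3.\ee

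\stat{Theorem 1}{For every partition $\alpha$ of $n\ge2$ and every even $r\ge2$,
\be c_r\left(\frac{\sqrt Q}{N}\right)^r\le\frac{D_r^U}{D_0^U}\le\left(\frac{C\sqrt Q}{N}\right)^r,\ee
where $c_r>0$ depends only on $r$. Along any sequence with $2\le n\le N$, we have $\Wg^U_N(\alpha)/D_0^U\to1$ if and only if $Q/N^2\to0$.}

The odd terms vanish. For $N\ge2C\sqrt Q$, discarding the maps with $\chi\le2\ell-r$ therefore produces an error of at most $2|D_0^U|(C\sqrt Q/N)^r$, and this has the right order for every $\alpha$. By \cite{MatNovak}, the theorem also estimates the number of monotone factorizations of any permutation.

Replacing $Q$ by $n^3$ recovers the main unitary bound of \cite{nissim}, without its explicit constant. As an example of the improvement, $\alpha=(k,\dots,k)$ has $Q=kn^2$, so the expansion is asymptotic exactly when $n=o(N/\sqrt k)$.

\subsubsection{The whole range}

For $s\ge0$ define
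\be\label{defh} h(s)=\sum_{i:\,s\alpha_i\ge1}\log\left(1+\tau_ie^{s\alpha_i}\right),\qquad\tau_i=\frac{\theta\,4^{\alpha_i}}{N\,\Cat_{\alpha_i-1}},\ee
and
\be\label{defPhi} J(s)=\int_0^s\sqrt{1-e^{-u}}\,du,\qquad\Phi=\sup_{s\ge0}\big(h(s)-NJ(s)\big)\ge0.\ee
Our error term is
\be\label{defE}\E=\sum_{i=1}^\ell\log\big(1+q_i+|\theta-1|\sigma_i\big),\qquad q_i=\frac{\alpha_i^2(\alpha_1+\dots+\alpha_i)}{N^2},\qquad\sigma_i=\frac{\alpha_i^{3/2}}N.\ee
Notice that $\sum_iq_i\le Q/N^2$.

\stat{Theorem 2}{Let $\theta=1$. For all $n\le N$ and all $\alpha\vdash n$,
\be\label{mainU}\log\frac{|\Wg^U_N(\alpha)|}{\Lambda(\alpha)}=\Phi+O(1+\E).\ee
Moreover, if $n\ge2$,
\be\label{twosided}\log\frac{|\Wg^U_N(\alpha)|}{\Lambda(\alpha)}\asymp\Phi+\frac Q{N^2}.\ee}

The quantity $\Phi$ vanishes when $Q\le cN^2$, so it is not seen at any order of the expansion in maps. For an example where it dominates, take $\alpha=(k,\dots,k)$ with $n/N\to x\in(0,1]$ and $k/\log N\to\kappa\in(0,\infty)$. Then $\E=O(\log N)$ and $h(s)=\ell(sk+\log\tau_1)_++O(\ell)$. Since $J$ is the Legendre transform of
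\be I(x)=-\int_0^x\log(1-u^2)\,du,\qquad0\le x\le1,\ee
we obtain
\be\label{transition}\frac1N\log\frac{|\Wg^U_N(\alpha)|}{\Lambda(\alpha)}\to\max\left(0,\,I(x)-\frac x\kappa\right).\ee
There is thus a phase transition at cycles of logarithmic length. For $n=N$ it occurs at $\kappa=1/(2-2\log2)$.

Another consequence, derived at the end of Section 5, is
\be\label{logbound}\log\frac{|\Wg^U_N(\alpha)|}{\Lambda(\alpha)}\le C\,(n-\ell+1)\frac{n^2}{N^2}\qquad(n\le cN).\ee
This extends the logarithmic estimate of \cite{nissim} to the range requested there.

\subsection{Results and discussion for the orthogonal group}

\subsubsection{Maps}

With non-orientable maps present, the governing quantity becomes
\be S=S(\alpha)=\sum_{i=1}^\ell\alpha_i^{3/2},\qquad\sqrt Q\le S\le n^{3/2}.\ee

\stat{Theorem 3}{For every partition $\alpha$ and every $r\ge1$,
\be\frac1{r!}\left(\frac{cS}N\right)^r\le(-1)^r\frac{D_r^O}{D_0^O}\le\left(\frac{CS}N\right)^r.\ee}

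Each term of (\ref{mapsO}) is therefore negligible with respect to the previous one if and only if $S=o(N)$. For $N\ge2CS$, truncation before the term $D_r^O$ produces an error of at most $2|D_0^O|(CS/N)^r$.

\subsubsection{The whole range}

The Weingarten function of $Sp(N)\subset\U(2N)$ equals $\Wg^O_{-2N}$ up to sign \cite{matsucompact}. We treat the three groups together by setting
\be\label{defW}W_1=(-1)^{n-\ell}\Wg_N^U,\qquad W_2=(-1)^{n-\ell}\Wg^O_N,\qquad W_{1/2}=(-1)^n2^{2n-\ell}\Wg^O_{-2N}.\ee
These belong to a family $W_\theta$, defined for all $\theta>0$ by the recursion in Section 2.1.

\stat{Theorem 4}{Fix $\theta>0$. For all $n\le N$ and all $\alpha\vdash n$, we have $W_\theta(\alpha)>0$ and
\be\label{main}\log\frac{W_\theta(\alpha)}{\Lambda(\alpha)}=\Phi+O(1+\E).\ee}

In particular, the transition (\ref{transition}) is the same for the three groups. We do not identify the constant in the error term, so (\ref{main}) is an asymptotic equivalence for the logarithm only when $\Phi\gg1+\E$.

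\subsection{A finite sum, and the connection with Wishart matrices}

For each part $\alpha_i$ draw a polygon with $2\alpha_i$ vertices, called alternately \emph{peaks} and \emph{valleys}. They may be seen as the corners of the two colors around the marked vertices in (\ref{mapsU}) and (\ref{mapsO}). An \emph{ordering} is a list of all $2n$ vertices in which every valley comes after its neighbors. Let $v_j$ be the number of valleys among the first $j$ vertices, and let $L_j=j-2v_j$. Exactly $2L_j$ edges leave these vertices, so $0\le L_j\le n$.

\stat{Theorem 5}{For all $\theta>0$ and $\alpha\vdash n$,
\be\label{finite}W_\theta(\alpha)=\theta^\ell\sum_{\rm orderings}\ \prod_{j=1}^{2n}\frac1{L_j(N+1-L_j)+\theta v_j}.\ee
Every term is positive for real $N>n-1$.}

For example, $\alpha=(2)$ has four orderings, all with $L=(1,2,1,0)$. They give $W_\theta=1/[N(N-1)(N+\theta)]$, the familiar values for $\theta=1,2$.

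We obtain (\ref{finite}) by writing $W_\theta$ as a limit of joint inverse moments of a Laguerre ensemble. That inverse Wishart moments involve Weingarten functions is known \cite{matsuwishart,CMS}. The limit we take is the hard edge limit of Ram\'irez and Rider \cite{RR}, from whom we borrow the idea of inverting the bidiagonal model of \cite{DE}. Moments of a single trace in this limit were recently studied by Maltsev and Simm \cite{MS}. Related path sums occur at the soft edge \cite{GS} and in the theory of Whittaker vectors \cite{DKT}. Collins and Matsumoto \cite{ColMat} remarked that the exponent $2/3$ recalls the fluctuations of an extreme eigenvalue. In our proof $NJ(s)$ is the cost of detaching one eigenvalue from the spectrum, and $h(s)$ is the gain.

\section{Basic concepts}

\subsection{Orthogonality relations}

Write $(k,\mu)$ for the partition $\mu$ with an extra part $k$, and put $N_k=N+(\theta-1)(k-1)$. The functions (\ref{defW}) satisfy $W(\emptyset)=1$ and
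\be\label{rec}N_kW(k,\mu)=\delta_{k1}W(\mu)+\sum_{a=1}^{k-1}W(a,k-a,\mu)+\theta\sum_j\mu_jW(k+\mu_j,\mu\setminus\mu_j).\ee
For $\theta=1,2$ these are the orthogonality relations of \cite{samuel,ColMat}, with the transpositions grouped according to whether they cut the part $k$, join it to another part, or preserve the type. The case $\theta=\frac12$ follows from $\theta=2$ by substituting $-2N$ for $N$.

Choosing one part $k$ in each partition of $n$ turns (\ref{rec}) into a square linear system, whose matrix is $N$ times the identity plus a constant matrix. So there is at most one solution in rational functions of $N$, or in Laurent series in $1/N$. Section 3.1 constructs one for every $\theta>0$, and this is our $W_\theta$.

For a single part we write $w(k)=w_\theta(k)=W_\theta((k))$. It is known \cite{collins} that
\be\label{onecycle}w_1(k)=\frac{\Cat_{k-1}}{\prod_{|j|<k}(N+j)}=\Lambda(k)\prod_{j=1}^{k-1}\left(1-\frac{j^2}{N^2}\right)^{-1}.\ee

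\subsection{Laguerre ensembles}

Let $0<x_1<\dots<x_M$ have density $P$ proportional to
\be\label{lag}\prod_{i<j}|x_i-x_j|^{2\theta}\prod_ix_i^Ne^{-x_i/(\theta M)},\ee
and denote averages by $\la\cdot\ra$. The dimension $N$ of the group is a parameter of the weight, while $M$ is auxiliary. We call $y_i=1/x_i$ the \emph{points}, so that $y_1$ is the largest, and we put $X_k=\theta\sum_iy_i^k$. Giving $X_k$ degree $k$, polynomials of degree at most $N$ in the $X_k$ are integrable.

\stat{Lemma 1}{Let $0<\omega\le\infty$ and $Y_k=\theta\sum_{y_i<\omega}y_i^k$. Let $F$ be a product of some $X$'s, some $Y$'s, and a non-negative function of the set of points in $[\omega,\infty)$. Suppose $F$ is bounded by a polynomial of degree $N-k$ in the $X$'s. Then
\be\label{loop}N_k\la FY_k\ra\le\frac{\la FY_{k-1}\ra}{\theta M}+\sum_{a=1}^{k-1}\la FY_aY_{k-a}\ra+\theta\Big\la\sum_{y_i<\omega}y_i^{k+1}\frac{\partial F}{\partial y_i}\Big\ra,\ee
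with equality if $\omega=\infty$.}

\emph{Proof.} Use unordered variables. The integral of $\partial_{x_i}(x_i^{1-k}FP)$ over $x_i>1/\omega$ is non-positive, and it is zero if $\omega=\infty$. Expand the derivative, sum over $i$ and multiply by $\theta$. The Vandermonde factor produces the terms $2\theta^2x_i^{1-k}/(x_i-x_j)$. Those with $x_j\le1/\omega$ are positive and may be dropped. Since
\[\frac{x_i^{1-k}-x_j^{1-k}}{x_i-x_j}=-\sum_{a=1}^{k-1}y_i^ay_j^{k-a},\]
the others add up to $-\sum_{a=1}^{k-1}(Y_aY_{k-a}-\theta Y_k)$. The remaining terms are $(N+1-k)Y_k-Y_{k-1}/(\theta M)$ and the derivative of $F$, in which $x^{1-k}\partial_x=-y^{k+1}\partial_y$. \done

We also use the FKG inequality in the following form \cite{KR}. If a probability density on $\mathbb R^M$ satisfies $P(x\vee x')P(x\wedge x')\ge P(x)P(x')$, then coordinatewise increasing functions are positively correlated. The ordered density (\ref{lag}) has this property, because $(x_j-x_i)_+^{2\theta}$ is a log-concave function of $x_j-x_i$. Hence, for non-negative increasing functions of the points,
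\be\label{FKG}\Big\la\prod_if_i\Big\ra\ge\prod_i\la f_i\ra,\ee
\be\label{dom}\la f(y_{p+1},\dots,y_M)\,|\,y_1,\dots,y_p\ra\le\la f(y_1,\dots,y_{M-p})\ra.\ee
To see (\ref{dom}), compare both sides with the ensemble of $M-p$ points having the same one-body weight. Conditioning on the $p$ largest points multiplies its density by a decreasing function of the $y$'s. Conditioning on the $p$ smallest multiplies it by an increasing one.

\subsection{Some elementary estimates}

Put $y_*=4/N^2$ and $\sigma(k)=k^{3/2}/N$. By Stirling's formula,
\be\label{stir}\Lambda(k)\asymp\frac{y_*^k}{\sigma(k)},\qquad\tau_i=\frac{\theta y_*^{\alpha_i}}{\Lambda(\alpha_i)}\asymp\sigma_i.\ee
For $1\le k\le N$ we have
\be\label{Ibounds}\frac{\sigma(k)^2}3\le NI\left(\frac kN\right)\le\sigma(k)^2,\qquad NI\left(\frac kN\right)-NI\left(\frac{k-1}N\right)\le C\log(2+\sigma(k)).\ee
Indeed, the last difference is bounded for $k\le N/2$, and is always at most $1+\log N$.

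We have $J(s)=\max_{0\le x\le1}(sx-I(x))$, attained at $x=J'(s)$. The function $J'$ is increasing and concave, with $J'(0)=0$. Writing $\rho=\min(s,1)$,
\be\label{Jbounds}\tfrac12sJ'(s)\le J(s),\qquad cs\sqrt\rho\le J(s)\le s\sqrt\rho,\qquad J(s)\ge s-1.\ee
For $s>0$, the integer $k=\lceil NJ'(s)\rceil\le N$ therefore satisfies $\sigma(k)^2\le C(1+NJ(s))$ and
\be\label{legendre}NJ(s)\le ks-NI(k/N)+C\log(2+\sigma(k)).\ee

Finally, $Q=\int_0^\infty(\sum_{\alpha_i\ge x}\alpha_i)^2dx$. So $\sqrt Q$ increases with the parts and is subadditive under union of partitions.

\section{Sum over orderings}

\subsection{The hard edge limit}

Fix $N\ge n$. Let $B$ be the $M\times M$ bidiagonal matrix with $B_{ll}=d_l$ and $B_{l,l+1}=-e_l$, where $d_l,e_l>0$ and their squares are independent Gamma variables of shapes $N+1+\theta(l-1)$ and $\theta l$. Dumitriu and Edelman \cite{DE} proved that the eigenvalues of $\theta MBB^T$ have density (\ref{lag}). The inverse of $B$ is upper triangular, with
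\be(B^{-1})_{ij}=\frac1{d_i}\prod_{l=i}^{j-1}\frac{e_l}{d_{l+1}}\qquad(i\le j).\ee

Expand the traces in $\prod_iX_{\alpha_i}$. The result is $\theta^\ell(\theta M)^{-n}$ times a sum over labellings of the vertices of our polygons by $1,\dots,M$, in which no peak has a larger label than a neighbor. Each edge carries an element of $B^{-1}$. Let $p_l$ be the number of peaks labelled $l$. Let $L(l)$ be the number of peaks minus the number of valleys with label at most $l$. The summand contains $e_l^{2L(l)}d_{l+1}^{-2L(l)-2p_{l+1}}$, so its average is
\be\label{summand}\prod_{l=0}^{M-1}\frac{\prod_{0\le a<L(l)}(\theta l+a)}{\prod_{0\le a<L(l)+p_{l+1}}(\theta l+N-a)}.\ee
This is finite because $L(l)+p_{l+1}\le n$. For $l\ge1$, the $l$-th factor equals
\[(\theta l)^{-p_{l+1}}\exp\left(-\frac{L(l)(N+1-L(l))}{\theta l}+O_N\left(\frac1{l^2}+\frac{p_{l+1}}l\right)\right).\]

Write each label as $Me^{-\theta u}$, and call $u$ the \emph{height} of the vertex. As $M\to\infty$ we have a Riemann sum. A peak, with its factor $1/(\theta l)$, contributes $du$. A valley, with a factor $1/(\theta M)$, contributes $e^{-\theta u}du$. Therefore
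\be\label{integral}\lim_{M\to\infty}\Big\la\prod_iX_{\alpha_i}\Big\ra=\theta^\ell\int du\,\exp\left(-\int_0^\infty\big[L(t)(N+1-L(t))+\theta v(t)\big]dt\right).\ee
The outer integral runs over positive heights with every peak above its neighbors. Here $v(t)$ is the number of valleys above $t$, and $L(t)+v(t)$ is the number of peaks above $t$.

To justify the limit, note that $L(N+1-L)\ge L$. So (\ref{summand}) is at most $C_N\prod_{\rm peaks}i^{-1}\prod_{\rm edges}(i/j)^{1/(2\theta)}$, where $i\le j$ denote labels of peaks and valleys. Keep only $n$ disjoint edges, and lower the exponent to some $\gamma\in(0,1)$. In the variables $\xi=i/M$ and $\eta=j/M$, the Riemann sum is dominated by $\prod\xi^{\gamma-1}\eta^{-\gamma}$, which is decreasing and integrable on the unit cube.

Listing the vertices by decreasing height gives an ordering. Integrating over the $2n$ gaps between consecutive heights, the last one ending at zero, turns (\ref{integral}) into the right-hand side of (\ref{finite}). On the other hand, Lemma 1 with $\omega=\infty$ and $X_0=\theta M$ shows that the limits (\ref{integral}) satisfy (\ref{rec}) for all $N\ge n$, hence as rational functions. By uniqueness, this proves Theorem 5.

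\subsection{One cycle}

For $\alpha=(k)$ and $j<2k$, the first $j$ vertices of an ordering form $L_j\ge1$ arcs of the polygon. A peak starts a new arc. A valley other than the last joins the end of one of the $L$ existing arcs to the beginning of another, in $L(L-1)$ ways. This counts orderings up to the $k$ rotations of the polygon. Pairing up steps with down steps shows that the product of these factors $L(L-1)$ is $\prod_{j<2k}L_j$. The last factor in (\ref{finite}) is $1/(\theta k)$. With $H=L-1$ we get
\be\label{dyck}w_\theta(k)=\sum_{\rm Dyck\ paths}\ \prod_{\rm vertices}\left(N-H+\frac{\theta v}{H+1}\right)^{-1}.\ee
The paths have $2k-2$ steps, $H$ is the height of a vertex of the path, and $v$ is the number of down steps before it. This formula also defines $w_0(k)$.

\stat{Lemma 2}{For $1\le k\le N$ and $\theta\ge0$, we have $|\log(w_\theta(k)/w_1(k))|\le C|\theta-1|\log(1+\sigma(k))$.}

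\emph{Proof.} By (\ref{dyck}), $\log w_\theta$ is convex and non-increasing in $\theta$. So the left-hand side is at most $|\theta-1|\log(w_0/w_1)$, and it suffices to show that $w_0/w_1\le1+C(\sigma+\sigma^2)$, where $\sigma=\sigma(k)$.

Sum $\prod(N-H)^{-1}$ over \emph{all} paths from height zero with $a<N$ up steps and $v$ down steps. The result is $\binom{a+v}v/\prod_{j=-a}^v(N+j)$. This follows by induction from
\[a(N-a)+v(N+v)=(a+v)(N-H),\qquad H=a-v.\]
For $a=v=k-1$ the sum equals $kw_1(k)$. Hence $w_0/w_1=kp$, where $p$ is the probability that a path drawn with these weights stays non-negative. If $k>N/2$ we are done, since $k\le4\sigma^2$.

Let $k\le N/2$. Read backwards, the path is a Markov chain that goes from $(a,v)$ to $(a-1,v)$ or $(a,v-1)$, with probabilities proportional to $a(N-a)$ and $v(N+v)$. Stop it at $(0,0)$ or when $H=-1$. The function $(H+1)/(a+1)$ starts at $1/k$, and ends at $1$ or $0$, respectively. The identity
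\[H(a+1)(N-a)+(H+2)v(N+v)=(a+v)\big[(H+1)(N-H)+v\big]\]
shows that its mean increment is $v/[(a+1)(N-H)]\le2/N$. Thus $p$ is at most $1/k$ plus $2/N$ times the mean lifetime of the chain.

While $H\ge0$, the probability that $H$ increases is at most $(1+k/N)/2$. By the ballot theorem, a simple random walk $Z_j$ with that bias stays positive for $j$ steps with probability $\la(Z_j)_+\ra/j\le j^{-1/2}+k/N$. By comparison, our chain survives $j$ steps with probability at most $C(j^{-1/2}+k/N)$. Its mean lifetime is therefore at most $C(\sqrt k+k^2/N)$, which gives the claim. \done

Combining Lemma 2 with (\ref{onecycle}), (\ref{stir}) and (\ref{Ibounds}), we have, for $k\le N$ and $\sigma=\sigma(k)$,
\begin{align}
\label{wsmall}w(k)&=\Lambda(k)\exp O(\sigma^2+|\theta-1|\sigma)\qquad\text{if }\sigma\le1,\\
\label{wlow}w(k)&\ge\Lambda(k)(1+|\theta-1|\sigma)^{-C},\\
\label{wall}w(k)&=y_*^k\,\sigma^{-1}e^{NI(k/N)}(2+\sigma)^{O(1)}.
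\end{align}

\section{The whole range}

We now prove Theorem 4, which contains (\ref{mainU}). Since $J(s)\ge s-1$ and $n\le N$, the quantity $\Phi$ is finite. Bounded values of $N$ involve finitely many cases, so we may assume $N$ large. Given $N$, we take $M$ large enough for Lemma 5 below, and so that each $\la\prod_jX_{\mu_j}\ra$ with $|\mu|\le N$ is within a factor $1+1/N$ of its limit $W(\mu)$. We write $y_j=y_*e^{s_j}$.

\subsection{The largest points}

\stat{Lemma 3}{For integers $0\le k\le N$, we have $\la e^{ks_1}\ra=e^{NI(k/N)}(2+\sigma(k))^{O(1)}$.}

\emph{Proof.} Let $a=\lceil N^{2/3}\rceil$, so that $\la X_a\ra\le Cy_*^a$. For $k\ge a$ the upper bound follows from $\theta y_1^k\le X_k$ and (\ref{wall}). For $k<a$ it follows from $e^{ks_1}\le1+e^{as_1}$.

For $k\ge a$ we have $X_k\le y_1^{k-a}X_a$, and (\ref{dom}) gives $\la X_a-\theta y_1^a\,|\,y_1\ra\le Cy_*^a$. Hence $\la X_k\ra\le Cy_*^k(1+\la e^{ks_1}\ra)$. By (\ref{wall}), this proves the lower bound, and also $\la e^{ks_1}\ra\ge2$, once $\sigma(k)$ exceeds a suitable constant. For the least such $k$ we have $2k\le N$ and $\la e^{2ks_1}\ra\le C$. The Cauchy--Schwarz inequality gives $\P(s_1>0)\ge c$, which proves the lower bound for smaller $k$. \done

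Let $\xi_j=NJ((s_j)_+)$. Lemma 3 and (\ref{legendre}) imply
\be\label{tail1}\P(\xi_1\ge t)\le(2+t)^Ce^{-t},\qquad\la e^{\xi_1}\ra\le N^C.\ee
The first bound is Markov's inequality. The second comes from summing over the possible values of $k$ in (\ref{legendre}). We next show that all the points far above $y_*$ may be replaced by a single one, obeying the same bounds.

\stat{Lemma 4}{There are a constant $K\ge1$ and a random variable $\bar s\ge0$ such that, for every $k\ge1$,
\be\label{merge}\sum_{j:\,ks_j\ge K}e^{ks_j}\le e^{k\bar s}\,\mathbf 1_{k\bar s\ge1},\ee
and such that $\xi=NJ(\bar s)$ satisfies $\P(\xi\ge t)\le(2+t)^Ce^{-t}$ and $\la e^\xi\ra\le N^C$.}

\emph{Proof.} With $a$ as above, the mean number of positive $s_j$ is at most $\la X_a\ra/(\theta y_*^a)\le C$. So $\P(s_p>0)\le1/4$ for some constant $p$. By (\ref{tail1}), there is a constant $\varepsilon\in(0,1)$ with $\la e^{2\varepsilon p\xi_1}\ra\le2$. The average $A=\la\exp(\varepsilon\sum_j\xi_j)\ra$ is finite, because $J(s)\le s$. Splitting according to the sign of $s_p$ and using (\ref{dom}),
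\[A\le\la e^{\varepsilon p\xi_1}\ra+A\la e^{\varepsilon p\xi_1}\mathbf 1_{s_p>0}\ra\le\sqrt2+A/\sqrt2.\]
Hence $A\le C$. Define $\bar s$ by $\xi=\xi_1+\varepsilon\sum_{j\ge2}\xi_j$. By (\ref{dom}), $\la e^\xi\,|\,y_1\ra\le Ce^{\xi_1}$, and so $\P(\xi\ge t)\le\la\min(1,Ce^{\xi_1-t})\ra$. Both bounds on $\xi$ now follow from (\ref{tail1}).

Take $K=4/\varepsilon$. If the sum in (\ref{merge}) is not empty, then $k\bar s\ge ks_1\ge1$. Add its terms in decreasing order, writing the partial sum as $e^{ku}$. Before the term $j\ge2$ is added we have $u\ge s_j\ge K/k$, and this term raises $u$ by at most
\[\frac1ke^{-k(u-s_j)}\le\frac{s_j}Ke^{1-u/s_j}\le\frac{s_j^2}{Ku}\le u.\]
By the concavity of $J'$ and (\ref{Jbounds}), it raises $J(u)$ by at most
\[\frac{s_j^2}{Ku}J'(2u)\le\frac{2s_jJ'(s_j)}K\le\varepsilon J(s_j).\]
The final value of $u$ is therefore at most $\bar s$. \done

\subsection{The remaining points}

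\stat{Lemma 5}{Let $k\le m\le N$, $q=k^2m/N^2$ and $\omega=y_*e^{K/k}$. Let $F=G\prod_jX_{\nu_j}$, where $\nu\vdash m-k$ and $G\ge0$ depends only on the points in $[\omega,\infty)$ and is bounded by a polynomial of degree $N-m$ in the $X$'s. If $M$ is large enough in terms of $N$, then
\be\la FY_k\ra\le\Lambda(k)\big(1+q+|\theta-1|\sigma(k)\big)^C\la F\ra.\ee}

\emph{Proof.} Let $k_0=\min(k,\lfloor N/\sqrt m\rfloor)\ge1$. For $a\le k_0$ we have $\sigma(a)\le1$, so $w(a)\asymp Ny_*^aa^{-3/2}$. Put $\gamma_a=w(a)e^{\lambda a^2}$ with $\lambda=Am/N^2$. We claim that, for a large enough constant $A$,
\be\label{super}N_a\gamma_a>\delta_{a1}+\sum_{b=1}^{a-1}\gamma_b\gamma_{a-b}+\theta m\omega^a\qquad(a\le k_0).\ee
Note that $\omega^a\le e^Ky_*^a$. For $a=1$ we have $N\gamma_1-1\ge\lambda=Amy_*/4$. For $a\ge2$, (\ref{rec}) and (\ref{FKG}) give $N_aw(a)\ge\sum_bw(b)w(a-b)$, so
\begin{align*}N_a\gamma_a-\sum_b\gamma_b\gamma_{a-b}&\ge2\lambda\sum_bb(a-b)w(b)w(a-b)\\
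&\ge cAmy_*^a\sum_b\frac1{\sqrt{b(a-b)}}\ge cAmy_*^a.\end{align*}
This proves (\ref{super}). For large $M$ it remains true when $\gamma_{a-1}/(\theta M)$ is added on the right, for $a\ge2$.

It follows that $\la F\prod_jY_{\mu_j}\ra\le\la F\ra\prod_j\gamma_{\mu_j}$ whenever $|\mu|\le k_0$, by induction on $2|\mu|-\ell(\mu)$. Indeed, single out a part $a$ of $\mu$, let $F'$ be the product of $F$ and the other $Y$'s, and apply Lemma 1 to $\la F'Y_a\ra$. In the points below $\omega$, $F'$ is a polynomial of degree at most $m$ with non-negative coefficients. So the last term of (\ref{loop}) is at most $\theta m\omega^a\la F'\ra$. Since $Y_0\le\theta M$ and $N_a>0$, the induction hypothesis and (\ref{super}) complete the step.

If $q\le1$, then $k_0=k$, and the lemma follows from (\ref{wsmall}) and $\sigma(k)^2\le q$. If $q>1$, use $Y_k\le\omega^{k-k_0}Y_{k_0}$, $\lambda k_0^2\le A$ and $k/k_0\le2\sqrt q$. They give $\la FY_k\ra\le CNy_*^kk_0^{-3/2}\la F\ra\le C\Lambda(k)q^{3/4}\la F\ra$. \done

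We apply this to the factors of $\la\prod_iX_{\alpha_i}\ra$ in the order $i=\ell,\dots,1$, with $k=\alpha_i$ and $m=\alpha_1+\dots+\alpha_i$. At each step we write $X_k=Y_k+(X_k-Y_k)$ and replace $Y_k$ by the constant from Lemma 5. The resulting factor depends only on the points in $[\omega,\infty)$. The thresholds $\omega$ do not increase along the way, so this factor is part of $G$ in all later steps. Using (\ref{merge}) and (\ref{stir}) at the end, we obtain
\be\label{reduce}\Big\la\prod_iX_{\alpha_i}\Big\ra\le\Lambda(\alpha)\,e^{C\E}\,\la e^{h(\bar s)}\ra.\ee

\subsection{The function $h$}

The polynomial factors in Lemmas 3 and 4 will be absorbed by the error term, because $h(s)$ can exceed $NJ(s)$ only when $\E$ is correspondingly large. For $s>0$ put
\be\rho=\min(s,1),\qquad T=N\rho^{3/2}\asymp\min(NJ(s),N),\qquad\zeta_i=\rho\alpha_i.\ee
The sum defining $h(s)$ runs over $\zeta_i\ge1$, and $\sigma_i=\zeta_i^{3/2}/T$.

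Call $i$ \emph{heavy} if $q_i>1$, and \emph{light} otherwise. There are at most $2\E$ heavy indices. Each has $\zeta_i\le e^{\E/3}T^{2/3}$, because $\sigma_i^2\le q_i\le e^\E$. For the light ones, and any $\zeta>0$,
\be\label{light}\sum_{i\ {\rm light},\ \zeta_i\ge\zeta}\zeta_i\le2T\sqrt{\E/\zeta}.\ee
Indeed, if these parts have total size $m$, the sum of their $q_i$ is at least $(\zeta/\rho)m^2/(2N^2)$ and at most $2\E$.

\stat{Lemma 6}{There is a constant $C_0$ such that $\log T\ge C_0(1+\E)$ implies $h(s)\le NJ(s)-cT$.}

\emph{Proof.} Let $\zeta=\frac14\log T\ge1$. If $1\le\zeta_i<\zeta$, then
\[\log(1+\tau_ie^{s\alpha_i})\le(s\alpha_i-2\zeta)_++\tau_ie^{2\zeta}\le\alpha_i(s-2)_++C\zeta_i\sqrt{\zeta/T}.\]
If $\zeta_i\ge\zeta$, the same logarithm is at most $s\alpha_i+\log(1+\tau_i)\le\alpha_i(s-2)_++C\zeta_i$. Summing, and using $n\le N$ and the bounds above,
\[h(s)\le N(s-2)_++CT\left(\sqrt{\E\zeta/T}+\sqrt{\E/\zeta}+\E e^{\E/3}T^{-1/3}\right).\]
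The bracket is as small as we wish when $C_0$ is large. On the other hand, (\ref{Jbounds}) gives $NJ(s)\ge N(s-2)_++cT$. \done

\subsection{Upper bound}

Let $t_0=e^{C_0(1+\E)}$. We always have $h(\bar s)\le\Phi+\xi$. If $N\le t_0$, Lemma 4 gives $\la e^{h(\bar s)}\ra\le e^\Phi t_0^C$. If $N>t_0$, then $\xi\ge t_0$ implies that the value of $T$ at $\bar s$ is at least $t_0$. In that event $h(\bar s)\le\xi-c\min(\xi,N)$, by Lemma 6. Hence
\be\la e^{h(\bar s)}\ra\le e^\Phi\la e^\xi\mathbf 1_{\xi\le t_0}\ra+\la e^{(1-c)\xi}\ra+e^{-cN}\la e^\xi\ra\le e^\Phi(2+t_0)^C+C.\ee
In both cases (\ref{reduce}) gives $W(\alpha)\le\Lambda(\alpha)e^{\Phi+C(1+\E)}$.

\subsection{Lower bound}

By (\ref{FKG}) and (\ref{wlow}), $W(\alpha)\ge\Lambda(\alpha)e^{-C\E}$. This settles the case $\Phi=0$. Otherwise take any $s$ with $h(s)>NJ(s)$. Lemma 6 gives $\log(2+T)\le C(1+\E)$.

For every integer $0\le k\le N$,
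\be\label{momlow}\la e^{ks_1}\ra\ge(2+T)^{-C}e^{ks-NJ(s)}.\ee
If $\sigma(k)^2\le15T$, this follows from Lemma 3 and $NI(k/N)\ge ks-NJ(s)$. Otherwise $T<N$, so $\rho=s$ and $ks=(\sigma(k)T)^{2/3}\le\sigma(k)^2/6$. Then it follows from Lemma 3 and $NI(k/N)\ge\sigma(k)^2/3$.

For the indices with $\zeta_i\ge1$, write $X_{\alpha_i}=\theta y_1^{\alpha_i}+X'_{\alpha_i}$ and expand the product. In each term collect the powers of $y_1$ into one factor, and apply (\ref{FKG}) and (\ref{momlow}). Summing again,
\be\label{lowprod}\Big\la\prod_iX_{\alpha_i}\Big\ra\ge\frac{e^{-NJ(s)}}{(2+T)^C}\prod_{\zeta_i<1}\la X_{\alpha_i}\ra\prod_{\zeta_i\ge1}\left(\Lambda(\alpha_i)\tau_ie^{s\alpha_i}+\la X'_{\alpha_i}\ra\right).\ee
We have $\la X'_{\alpha_i}\ra\ge\Lambda(\alpha_i)(1-C\sigma_i)_+$. This follows from (\ref{wsmall}) and Lemma 3 if $\sigma_i\le1$, and is trivial otherwise. So each factor in the last product is at least
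\[\Lambda(\alpha_i)(1+\tau_ie^{s\alpha_i})(1-\eta_i),\qquad\eta_i=\frac{\min(1,C\sigma_i)}{1+\tau_ie^{s\alpha_i}}.\]
Since $\tau_i\asymp\sigma_i$, we have $\eta_i\le1-c$ and
\[\eta_i\le C\min(\sigma_i,e^{-\zeta_i})\le C\,\frac{\zeta_i}T\sqrt{\log(2+T)}.\]
For the last step, use $\sigma_i$ if $\zeta_i\le\log(2+T)$ and $e^{-\zeta_i}$ otherwise. By (\ref{light}) and the bound on the number of heavy indices,
\[\sum_{\zeta_i\ge1}\eta_i\le2\E+C\sqrt{\E\log(2+T)}\le C(1+\E).\]
Now (\ref{lowprod}) and (\ref{wlow}) give $W(\alpha)\ge\Lambda(\alpha)e^{h(s)-NJ(s)-C(1+\E)}$. Taking the supremum over $s$ completes the proof of Theorem 4, and of (\ref{mainU}).

\section{Sum over maps}

Write $R_\theta=W_\theta(\alpha)/\Lambda(\alpha)$. For $\theta=1,2$, let $V(\alpha)$ be $N^{2n-\ell}$ times the value of $W_\theta(\alpha)$ in dimension $N+\theta-1$, seen as a function of $z=-1/N$. Then (\ref{rec}) becomes
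\be\label{recV}(1-(\theta-1)kz)V(k,\mu)=\delta_{k1}V(\mu)+\sum_{a=1}^{k-1}V(a,k-a,\mu)+\theta z^2\sum_j\mu_jV(k+\mu_j,\mu\setminus\mu_j).\ee
Solving it by induction on the power of $z$ and on $2n-\ell$, we find
\be\label{series}V(\alpha)=\prod_i\Cat_{\alpha_i-1}\sum_{r\ge0}b_r(\alpha)z^r,\qquad b_0=1,\quad b_r\ge0,\ee
with only even powers if $\theta=1$. By definition, $D_r/D_0=b_r(-1/N)^r$. The same induction, dropping the joins between parts of $\mu$ and parts of $\nu$, shows that
\be\label{supermult}V(\mu\cup\nu)\ge V(\mu)V(\nu)\quad\text{coefficient by coefficient}.\ee

\subsection{Upper bounds}

There is a constant $C_1\ge1$ such that
\be\label{Phizero}N\ge C_1\sqrt Q\quad\text{implies}\quad\Phi=0.\ee
Indeed, in this range $\tau_i\le1$, so each term of $h(s)$ is at most $2s\alpha_i$. The parts involved are at least $1/\rho$, so their total size is at most $\sqrt{\rho Q}$. Thus $h(s)\le2s\sqrt{\rho Q}\le NJ(s)$, by (\ref{Jbounds}).

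Consider the unitary group. By Theorem 5, $W_1$ has no pole for real $N>n-1$. By Pringsheim's theorem on series with non-negative coefficients, $R_1=\sum_rb_rN^{-r}$ converges for all $N\ge n$. In dimension $N'=\lceil C_1\sqrt Q\rceil\ge n$ we have $\Phi=0$ and $\E\le1$, so $R_1\le C$ by Theorem 4. Hence $b_r\le C(N')^r$, which is the upper bound in Theorem 1.

For the orthogonal group, positive values of $z$ correspond to the symplectic group. By (\ref{defW}), the value of $V$ at $z=1/(2N'+1)$ is $(N'+\frac12)^{2n-\ell}W_{1/2}$, with $W_{1/2}$ taken in dimension $N'$. Theorem 5 and Pringsheim's theorem give, for $N'\ge n$,
\be\sum_r\frac{b_r}{(2N'+1)^r}=\left(1+\frac1{2N'}\right)^{2n-\ell}R_{1/2}\le e\,R_{1/2}.\ee
For $N'=\lceil C_1S\rceil$ we have $\Phi=0$ and $\E\le2$, so the right-hand side is bounded. This gives the upper bound in Theorem 3.

\subsection{Lower bounds for the orthogonal group}

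Drop the last sum in (\ref{recV}). The solution then becomes a sum over forests of $\ell$ plane binary trees, the $i$-th having $\alpha_i$ leaves. A node with $k$ leaves in its subtree has weight $(1-kz)^{-1}$, which dominates $e^{kz}$ coefficientwise. Let $\Sigma$ be the sum of these numbers $k$ over all nodes of a uniformly random forest, leaves included. Then $b_1$ is the mean of $\Sigma$, and $r!\,b_r$ is at least the mean of $\Sigma^r$. So $b_r\ge b_1^r/r!$.

With $G(x)=\sum_k\Cat_{k-1}x^k$, the total of $\Sigma$ over single trees has generating function $xG'/(1-2G)=x/(1-4x)$. Therefore
\be b_1=\sum_i\frac{4^{\alpha_i-1}}{\Cat_{\alpha_i-1}}\asymp S,\ee
and Theorem 3 is proved.

\subsection{Lower bounds for the unitary group}

From now on $\theta=1$ and $R=R_1$.

\stat{Lemma 7}{If $2\le n\le N$ and $\alpha_1\le N^{2/3}$, then $\log R\ge cQ/N^2$.}

\emph{Proof.} In (\ref{integral}), write $L=\sum_iL^{(i)}$ as a sum over the polygons. The integrand is the product of their separate integrands and of $\exp\sum_{i\ne j}\int L^{(i)}L^{(j)}dt$. Normalize the integrand of a single polygon with $k$ peaks to a probability density, and let $f_k(t)$ be the mean of $L(t)$. By Jensen's inequality,
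\be\label{jensen}\log\frac{W(\alpha)}{\prod_iw(\alpha_i)}\ge\sum_{i\ne j}\int_0^\infty f_{\alpha_i}(t)f_{\alpha_j}(t)\,dt.\ee

Let $k\le N^{2/3}$. Given the ordering, the gaps between consecutive heights are independent exponential variables with rates $L_j(N+1-L_j)+v_j$. The height of the lowest vertex has rate $k$ and is independent of the ordering and of the other gaps. The other rates lie between $N$ and $2NL_j$.

Measure heights from the lowest vertex for the moment. The mean of the sum of the heights of the valleys is $-\partial_\theta\log w_\theta(k)$ at $\theta=1$. By convexity and Lemma 2, it is at most $\log(w_0/w_1)\le C\sigma(k)$. By Markov's inequality, with probability at least $7/8$ there are $p=\lceil k/2\rceil$ valleys below $C\sigma(k)/k\le CN^{-2/3}$. The gap above the $p$-th lowest vertex is at most $8/N$ with probability at least $7/8$. So with probability at least $3/4$ the lowest $p$ gaps lie below $t_1=CN^{-2/3}$.

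Given the ordering, these gaps contribute to $\int L\,dt$ independent exponential variables of mean at least $1/(2N)$. Their sum exceeds $ck/N$ with probability at least $1/2$. The mean of $\int_0^{t_1}L\,dt$ is thus at least $ck/N$. Restoring the height of the lowest vertex, we get
\be f_k(t)\ge c\,\frac{k^2}Ne^{-kt}\qquad(t\ge t_1).\ee

As $\alpha_it_1\le C$, each term in (\ref{jensen}) is at least $c\alpha_i\alpha_j\min(\alpha_i,\alpha_j)/N^2$. By (\ref{onecycle}), $\log(w(k)/\Lambda(k))\ge k^3/(8N^2)$ for $k\ge2$. This accounts for all of $Q$ except the diagonal terms with $\alpha_i=1$, whose sum is at most $n\le Q/2$. \done

Letting $N\to\infty$ in Lemma 7 gives $b_2\ge cQ$. Hence $R\ge1+cQ/N^2$ for all $N\ge n\ge2$. Together with Section 5.1, this proves the last assertion of Theorem 1.

Now let $r=2g$. Deal the parts cyclically into $g$ partitions $\mu^j=(\alpha_j,\alpha_{j+g},\dots)$. Then $Q(\mu^1)\ge Q(\mu^j)\ge Q(\mu^1\setminus\alpha_1)$, and subadditivity gives
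\be\sqrt{Q(\mu^j)}\ge\frac{\sqrt Q}g-\alpha_1^{3/2}.\ee
If $\alpha_1^{3/2}\le\sqrt Q/(4g)$, then $\sqrt{Q(\mu^j)}\ge3\sqrt Q/(4g)\ge3$. So every $\mu^j$ has size at least $2$, and (\ref{supermult}) gives $b_{2g}\ge\prod_jb_2(\mu^j)\ge c_rQ^g$. Otherwise $Q<16g^2\alpha_1^3$. In that case (\ref{supermult}) and (\ref{onecycle}) give $b_{2g}\ge(\alpha_1^3/8)^g/g!$ if $\alpha_1\ge2$, while $b_{2g}\ge b_{2g}((1,1))=1$ if $\alpha_1=1$. This proves Theorem 1.

\subsection{The two-sided estimate}

Split an arbitrary $\alpha$ as $\mu\cup\nu$, where $\mu$ contains the parts larger than $N^{2/3}$. By (\ref{FKG}), $R(\alpha)\ge R(\mu)R(\nu)$. Suppose $\mu$ has size $m>0$. It has at most $\sigma(m)^{2/3}$ parts, each with $\Lambda(\mu_j)\le Cy_*^{\mu_j}$. Since $\prod_jX_{\mu_j}\ge X_m$, we have $W(\mu)\ge w(m)$, and (\ref{wall}) yields
\be\log R(\mu)\ge\frac{\sigma(m)^2}3-C\sigma(m)^{2/3}\ge c\,\frac{Q(\mu)}{N^2}-C.\ee
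Apply Lemma 7 to $\nu$, unless $|\nu|\le1$, in which case $R(\nu)=1$. By the subadditivity of $\sqrt Q$ we get $\log R\ge cQ/N^2-C$. Combined with $R\ge1+cQ/N^2$, this gives
\be\label{lowQ}\log R\ge cQ/N^2\qquad(2\le n\le N).\ee

If $Q/N^2$ is below a small constant, (\ref{twosided}) follows from (\ref{Phizero}) and Theorem 1. Otherwise (\ref{mainU}) gives $|\log R-\Phi|\le CQ/N^2$, and (\ref{twosided}) follows from (\ref{lowQ}). This completes the proof of Theorem 2.

It remains to deduce (\ref{logbound}). We have $h(s)\le ns+Cn$, so for $n\le cN$ only $s<1$ matters in $\Phi$, and there the parts equal to $1$ do not contribute. The other parts have total size $m\le\min(n,2(n-\ell))$, so $h(s)\le ms+C\sigma(m)$ and $\Phi\le\sigma(m)^2+C\sigma(m)$. When $\sigma(m)$ is small, (\ref{Phizero}) applied to these parts gives $\Phi=0$. Hence $\Phi\le Cm^3/N^2$ in all cases. Since $Q\le\alpha_1n^2\le(n-\ell+1)n^2$, the bound (\ref{logbound}) follows from (\ref{twosided}).

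\begin{thebibliography}{99}

\bibitem{weing} D. Weingarten, Asymptotic behavior of group integrals in the limit of infinite rank. J. Math. Phys. 19, 999 (1978).

\bibitem{samuel} S. Samuel, $U(N)$ integrals, $1/N$, and the De Wit--'t Hooft anomalies. J. Math. Phys. 21, 2695 (1980).

\bibitem{collins} B. Collins, Moments and cumulants of polynomial random variables on unitary groups, the Itzykson--Zuber integral, and free probability. Int. Math. Res. Not. 2003, 953 (2003).

\bibitem{ColSni} B. Collins and P. \'Sniady, Integration with respect to the Haar measure on unitary, orthogonal and symplectic group. Commun. Math. Phys. 264, 773 (2006).

\bibitem{novaes} M. Novaes, Expansion of polynomial Lie group integrals in terms of certain maps on surfaces, and factorizations of permutations. arXiv:1601.08206.

\bibitem{ColMat} B. Collins and S. Matsumoto, Weingarten calculus via orthogonality relations: new applications. ALEA Lat. Am. J. Probab. Math. Stat. 14, 631 (2017).

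\bibitem{nissim} R. Nissim, Sharp estimates for large $N$ Weingarten functions. arXiv:2502.15892.

\bibitem{MatNovak} S. Matsumoto and J. Novak, Jucys--Murphy elements and unitary matrix integrals. Int. Math. Res. Not. 2013, 362 (2013).

\bibitem{matsucompact} S. Matsumoto, Weingarten calculus for matrix ensembles associated with compact symmetric spaces. Random Matrices Theory Appl. 2, 1350001 (2013).

\bibitem{matsuwishart} S. Matsumoto, General moments of the inverse real Wishart distribution and orthogonal Weingarten functions. J. Theoret. Probab. 25, 798 (2012).

\bibitem{CMS} B. Collins, S. Matsumoto and N. Saad, Integration of invariant matrices and moments of inverses of Ginibre and Wishart matrices. J. Multivariate Anal. 126, 1 (2014).

\bibitem{RR} J. Ram\'irez and B. Rider, Diffusion at the random matrix hard edge. Commun. Math. Phys. 288, 887 (2009).

\bibitem{DE} I. Dumitriu and A. Edelman, Matrix models for beta ensembles. J. Math. Phys. 43, 5830 (2002).

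\bibitem{MS} A. Maltsev and N. Simm, Moments at the hard edge and Rayleigh functions. arXiv:2604.18113.

\bibitem{GS} V. Gorin and M. Shkolnikov, Stochastic Airy semigroup through tridiagonal matrices. Ann. Probab. 46, 2287 (2018).

\bibitem{DKT} P. Di Francesco, R. Kedem and B. Turmunkh, A path model for Whittaker vectors. J. Phys. A 50, 255201 (2017).

\bibitem{KR} S. Karlin and Y. Rinott, Classes of orderings of measures and related correlation inequalities I. Multivariate totally positive distributions. J. Multivariate Anal. 10, 467 (1980).

\end{thebibliography}

\end{document}
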